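\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\tm}{T_{\max}}
\newcommand{\io}{\int_\Omega}

\begin{document}
\title{A short proof of boundedness in a planar\\ chemotaxis-haptotaxis system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This note concerns the no-flux problem for
\[
 \left\{\begin{array}{l}
 u_t=\Delta u-\chi\nabla\cdot(u\nabla v)-\xi\nabla\cdot(u\nabla w)+\mu u(1-u-w),\\[1mm]
 v_t=\Delta v-v+u,\\[1mm]
 w_t=-vw
 \end{array}\right.
\]
in a smoothly bounded planar domain. We give a short proof of Tao's theorem that for all
positive $\chi$, $\xi$ and $\mu$ there is a unique global classical solution, and that it is
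bounded. Apart from the mass balance, the a priori estimates come from two inequalities, each
used twice: a weighted energy inequality for $ue^{-\xi w}$ and a Duhamel estimate for
$\|v\|_{W^{1,4}(\Omega)}$. They require no entropy, no energy or maximal regularity estimate
for $v$, and no bound for a spatial derivative of $w$.
\end{abstract}

\section{Introduction}
\subsection{The model}
Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary and outer unit normal $\nu$,
and let $\chi,\xi,\mu>0$. Our subject is the system
\begin{equation}\label{sys}
 \left\{\begin{array}{ll}
 u_t=\Delta u-\chi\nabla\cdot(u\nabla v)-\xi\nabla\cdot(u\nabla w)+\mu u(1-u-w),
   &\quad x\in\Omega,\ t>0,\\[1mm]
 v_t=\Delta v-v+u, &\quad x\in\Omega,\ t>0,\\[1mm]
 w_t=-vw, &\quad x\in\Omega,\ t>0,
 \end{array}\right.
\end{equation}
together with the conditions
\begin{gather}
 \partial_\nu u-\chi u\,\partial_\nu v-\xi u\,\partial_\nu w=\partial_\nu v=0,
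   \qquad x\in\pO,\ t>0,\label{bc}\\
 (u,v,w)(x,0)=(u_0,v_0,w_0)(x),\qquad x\in\Omega.\label{ic}
\end{gather}
It is the tumour invasion model of Chaplain and Lolas \cite{CL05,CL06}. Cells of density $u$
secrete an enzyme $v$, which destroys an immobile tissue $w$, and they move up the gradients
of both.

\subsection{Earlier proofs of boundedness}
For $w\equiv0$, boundedness goes back to Osaki, Tsujikawa, Yagi and Mimura \cite{OTYM}.
Jin and Xiang \cite{JX} simplified this case. Following an idea from \cite{SSW}, they bound
$\io u^2$ directly by applying Gronwall's lemma on time intervals of fixed length.

For the full system, global existence was studied in \cite{TW08,Tao09}, and boundedness for
every $\mu>0$ was proved by Tao \cite{Tao14}. His proof starts from a pointwise upper bound for
$-\Delta w$. It then estimates in turn $\io u\ln u+\io|\nabla v|^2$, $\io u^2+\io|\nabla v|^4$,
$\io u^p$ and $\|\nabla v\|_{L^\infty(\Omega)}$, and ends with a Moser iteration. Along the way
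it needs a logarithmic Gagliardo-Nirenberg inequality and an estimate for a boundary integral.
Xiang and Zheng \cite{XZ} extended this scheme to sub-logistic sources.

Other proofs have been given for the model with tissue remodeling \cite{KZ,Jin,PW}. That of Ke
and Zheng \cite{KZ} is the closest to ours among those we have examined. It works with
$ue^{-\xi w}$ and combines an energy estimate for $v$ with maximal Sobolev regularity to reach
$L^{p_0}(\Omega)$ for some $p_0$ close to $1$. A second argument leads to every $L^p(\Omega)$,
and a Moser iteration follows. We have not compared our argument with \cite{Jin,PW} in detail.

\subsection{Main result}
We keep the hypotheses of \cite{Tao14}: for some $\alpha\in(0,1)$,
\begin{equation}\label{init}
 \left\{\begin{array}{l}
 0\le u_0\in C^0(\bO),\quad u_0\not\equiv0,\qquad 0\le v_0\in W^{1,\infty}(\Omega),\\[1mm]
 w_0\in C^{2+\alpha}(\bO),\quad w_0>0\ \mbox{in }\bO,\quad \partial_\nu w_0=0\ \mbox{on }\pO.
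 \end{array}\right.
\end{equation}
A classical solution on $[0,T)$ is a triple of functions in
$C^0(\bO\times[0,T))\cap C^{2,1}(\bO\times(0,T))$ that satisfies \eqref{sys}--\eqref{ic}
pointwise. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$.

\begin{theo}[Tao \cite{Tao14}]\label{main}
Let $\chi,\xi,\mu>0$ and assume \eqref{init}. Then \eqref{sys}--\eqref{ic} has exactly one
classical solution on $[0,\infty)$, and there is $C>0$ such that
\[
 \|u(t)\|_\infty+\|v(t)\|_\infty+\|w(t)\|_\infty\le C\qquad\mbox{for all }t>0.
\]
\end{theo}

Our proof gives a constant $C$ that depends only on
\begin{equation}\label{dep}
 \Omega,\ \chi,\ \xi,\ \mu\quad\mbox{and an upper bound for}\quad
 \|u_0\|_\infty+\|v_0\|_{W^{1,4}}+\|w_0\|_\infty .
\end{equation}
The bound in \cite{Tao14} also involves $\|\Delta w_0\|_\infty$ and
$\|\nabla\sqrt{w_0}\|_\infty$.

\subsection{The approach and its sources}
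The enzyme enters our estimates only through the function
\[
 g(t):=1+\|v(t)\|_{W^{1,4}}.
\]
Lemma \ref{energy} shows that weighted $L^p$ norms of $u$ grow at a rate controlled by $g^4$.
By Duhamel's formula, $g$ is dominated by a fractional integral of $\|u\|_2$ of order
$\frac14$. The logistic term puts $\|u\|_2$ into $L^2$ in time, so $g$ lies in $L^4$ in time,
which is exactly what Gronwall's lemma needs. Applying the same two inequalities again finishes
the proof:
\[
 \int_{t-1}^t\|u\|_2^2\le C
 \ \overset{\rm Duhamel}{\Longrightarrow}\ \int_{t-1}^t g^4\le C
 \ \overset{\rm energy}{\Longrightarrow}\ \|u\|_2\le C
 \ \overset{\rm Duhamel}{\Longrightarrow}\ g\le C
 \ \overset{\rm energy}{\Longrightarrow}\ \|u\|_\infty\le C .
\]

The individual devices are known. The substitution $a=ue^{-\xi w}$ and the functionals
$\io e^{\xi w}a^p$ are standard in haptotaxis problems \cite{TW08,TWi14,KZ}. For a haptotaxis
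system, Chen \cite{Chen} likewise uses one such testing inequality first with $p=2$ and then on
the way to $L^\infty(\Omega)$. The Gronwall step is that of \cite{SSW,JX}. Absorbing a drift
that lies in $L^4$ in space and time is Ladyzhenskaya's argument from the planar Navier-Stokes
theory; see \cite{LLM} for a recent use in chemotaxis. Fractional integration in time is
familiar from semilinear parabolic equations \cite{Giga}, and the final iteration is due to
Moser and Alikakos \cite{Ali}. Our contribution is to combine them so that the single norm
$\|v\|_{W^{1,4}}$ suffices throughout. This removes all the other intermediate estimates
listed above.

\section{Local existence and a weighted energy inequality}
We use three textbook facts. The first consists of two cases of the planar Gagliardo-Nirenberg
inequality \cite{Nir}:
\begin{equation}\label{GN}
 \|f\|_4^2\le C\|f\|_{W^{1,2}}\|f\|_2,\qquad
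 \|f\|_2^2\le C\|f\|_{W^{1,2}}\|f\|_1\qquad\mbox{for }f\in W^{1,2}(\Omega),
\end{equation}
where $\|f\|_{W^{1,2}}^2=\|f\|_2^2+\|\nabla f\|_2^2$. The second is that the Neumann semigroup
$S(t):=e^{t(\Delta-1)}$ satisfies \cite[Lemma 1.3]{Win}
\begin{equation}\label{S}
 \|S(t)f\|_{W^{1,4}}\le C\|f\|_{W^{1,4}},\qquad
 \|S(t)f\|_{W^{1,4}}\le Ct^{-\frac34}e^{-\frac t2}\|f\|_2\qquad\mbox{for }t>0.
\end{equation}
The third is the Hardy-Littlewood-Sobolev inequality on the line
\cite[Chapter V, Theorem 1]{Stein}:
\begin{equation}\label{HLS}
 \big\|\,|\cdot|^{-\frac34}*h\,\big\|_{L^4(\R)}\le C\|h\|_{L^2(\R)}
 \qquad\mbox{for }h\in L^2(\R).
\end{equation}

The local theory is routine and is usually quoted without proof. To keep this note
self-contained, we prove it in the appendix.

\begin{lem}\label{local}
Assume \eqref{init}. There are $\tm\in(0,\infty]$ and a unique classical solution on $[0,\tm)$
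such that either $\tm=\infty$ or $u$ is unbounded in $\Omega\times(0,\tm)$. It satisfies
$v\in C^0([0,\tm);W^{1,4}(\Omega))$, $w\in C^{2,1}(\bO\times[0,\tm))$ and
\[
 u\ge0,\qquad v\ge0,\qquad 0<w\le\|w_0\|_\infty.
\]
\end{lem}

In Sections 2--4, $(u,v,w)$ is this solution and $t$ ranges over $(0,\tm)$. All constants depend
only on the quantities in \eqref{dep}; in particular, they are independent of $t$ and $p$. Put
\[
 \rho:=e^{\xi w},\qquad a:=\frac u\rho,\qquad
 y_p(t):=\io\rho a^p=\io\rho^{1-p}u^p\quad(p\ge1).
\]
With $R:=e^{\xi\|w_0\|_\infty}$ we have $1\le\rho\le R$, and hence
\begin{equation}\label{equiv}
 R^{-1}\|u\|_p\le\|a\|_p\le y_p^{1/p}\le\|u\|_p .
\end{equation}

\begin{lem}\label{energy}
There is $K>0$ such that for all $p\ge2$,
\begin{equation}\label{E}
 y_p'+y_p+\frac12\|a^{p/2}\|_{W^{1,2}}^2\le Kp^4g^4\,\|a^{p/2}\|_2^2
 \qquad\mbox{on }(0,\tm).
\end{equation}
\end{lem}
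\begin{proof}
Since $\nabla u-\xi u\nabla w=\rho\nabla a$, the first equation in \eqref{sys} reads
\[
 u_t=\nabla\cdot\big(\rho(\nabla a-\chi a\nabla v)\big)+\mu\rho a(1-u-w),
\]
and the normal component of the flux vanishes on $\pO$. Using $\rho_t=-\xi vw\rho$ and one
integration by parts, we get
\begin{align*}
 y_p'&=p\io a^{p-1}u_t-(p-1)\io a^p\rho_t\\
 &=-p(p-1)\io\rho a^{p-2}\nabla a\cdot(\nabla a-\chi a\nabla v)
   +\io\rho a^p\big\{p\mu(1-u-w)+(p-1)\xi vw\big\}.
\end{align*}
Write $f:=a^{p/2}$ and note that
\[
 \chi a\nabla a\cdot\nabla v\le\tfrac12|\nabla a|^2+\tfrac{\chi^2}2a^2|\nabla v|^2,\qquad
 \tfrac{p(p-1)}2a^{p-2}|\nabla a|^2=\tfrac{2(p-1)}p|\nabla f|^2\ge|\nabla f|^2 .
\]
As $1\le\rho\le R$, $u,v\ge0$ and $0\le w\le\|w_0\|_\infty$, it follows that
\[
 y_p'+y_p+\|f\|_{W^{1,2}}^2\le c_1p^2\io f^2\big(1+v+|\nabla v|^2\big).
\]
By the Cauchy-Schwarz inequality, the first inequality in \eqref{GN} and Young's inequality,
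the right-hand side is at most
\[
 c_2p^2g^2\|f\|_4^2\le c_3p^2g^2\|f\|_{W^{1,2}}\|f\|_2
 \le\tfrac12\|f\|_{W^{1,2}}^2+\tfrac12c_3^2p^4g^4\|f\|_2^2 .\qedhere
\]
\end{proof}

The strength of the logistic damping is used only in the next lemma.

\begin{lem}\label{mass}
There is $M>0$ such that
\begin{equation}\label{M}
 \|u(t)\|_1+\int_0^te^{-(t-s)}\|u(s)\|_2^2\,ds\le M\qquad\mbox{for all }t\in(0,\tm).
\end{equation}
\end{lem}
\begin{proof}
Integrating the first equation in \eqref{sys} over $\Omega$ gives
\[
 \frac d{dt}\io u+\io u+\frac\mu2\io u^2\le\io\Big((1+\mu)u-\frac\mu2u^2\Big)
 \le\frac{(1+\mu)^2}{2\mu}|\Omega| .
\]
Multiply by $e^t$ and integrate in time.
\end{proof}

\section{Estimates for $v$ in $W^{1,4}(\Omega)$}
Applying \eqref{S} to Duhamel's formula $v(t)=S(t)v_0+\int_0^tS(t-s)u(s)\,ds$, we find $L>0$
such that
\begin{equation}\label{D}
 g(t)\le L+L\int_0^t(t-s)^{-\frac34}e^{-\frac{t-s}2}\|u(s)\|_2\,ds
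 \qquad\mbox{for all }t\in(0,\tm).
\end{equation}
We need no other estimate from the second equation.

\subsection{A bound for $\int g^4$ over unit time intervals}
\begin{lem}\label{g4}
There is $C>0$ such that $\int_{(t-1)_+}^tg^4\le C$ for all $t\in(0,\tm)$.
\end{lem}
\begin{proof}
Fix $t$. Let $h(s):=e^{-(t-s)/2}\|u(s)\|_2$ for $s\in(0,t)$, and $h(s):=0$ otherwise. Then
$\|h\|_{L^2(\R)}^2\le M$ by \eqref{M}. For $(t-1)_+<\tau<t$ we have
$e^{-(\tau-s)/2}\le\sqrt e\,e^{-(t-s)/2}$, so \eqref{D} yields
\[
 g(\tau)\le L+\sqrt e\,L\,\big(|\cdot|^{-\frac34}*h\big)(\tau).
\]
The claim now follows from \eqref{HLS}.
\end{proof}

\subsection{A bound for $\io u^2$ and for $g$}
\begin{lem}\label{gbd}
There is $C>0$ such that $\|u(t)\|_2+g(t)\le C$ for all $t\in(0,\tm)$.
\end{lem}
\begin{proof}
Given $t$, there is $t_0\in[(t-1)_+,t]$ with
$\|u(t_0)\|_2^2\le c_1:=\max\{\|u_0\|_2^2,eM\}$. Indeed, for $t\le1$ we take $t_0=0$, and for
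$t>1$ we use that $\int_{t-1}^t\|u\|_2^2\le eM$ by \eqref{M}. From \eqref{E} with $p=2$ and
\eqref{equiv} we have $y_2'\le16Kg^4y_2$, and therefore
\[
 R^{-2}\|u(t)\|_2^2\le y_2(t)\le c_1\exp\Big(16K\int_{t_0}^tg^4\Big).
\]
By Lemma \ref{g4}, this bounds $\|u(t)\|_2$. Then \eqref{D} bounds $g$, because
$s^{-3/4}e^{-s/2}$ is integrable over $(0,\infty)$.
\end{proof}

\section{The bound in $L^\infty(\Omega)$. Proof of Theorem \ref{main}}
Now that $g$ is bounded, \eqref{E} can be iterated as it stands.

\begin{lem}\label{sup}
There is $C>0$ such that $\|u(t)\|_\infty\le C$ for all $t\in(0,\tm)$.
\end{lem}
\begin{proof}
Let $p\ge2$ and $f:=a^{p/2}$. Lemma \ref{gbd}, the second inequality in \eqref{GN} and Young's
inequality provide $c_1\ge1$ such that
\[
 Kp^4g^4\|f\|_2^2\le\tfrac12\|f\|_{W^{1,2}}^2+c_1p^8\|f\|_1^2 .
\]
Since $\|f\|_1\le y_{p/2}$, we obtain from \eqref{E} that
\begin{equation}\label{it}
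 y_p'+y_p\le c_1p^8y_{p/2}^2 .
\end{equation}
For $q\ge1$ set
\[
 N_q:=\max\Big\{(1+|\Omega|)\|u_0\|_\infty,\ \sup_{0<t<\tm}y_q(t)^{1/q}\Big\}.
\]
Then $N_1\le c_2$ by \eqref{M}. Both $y_p(0)$ and $y_{p/2}^2$ are at most $N_{p/2}^p$, so
\eqref{it} implies $N_p\le(c_1p^8)^{1/p}N_{p/2}$. Hence for every $k\ge1$,
\[
 R^{-1}\|u(t)\|_{2^k}\le N_{2^k}\le N_1\prod_{j=1}^\infty\big(c_12^{8j}\big)^{2^{-j}}
 \le2^{16}c_1c_2 .
\]
Let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{sup}, $u$ is bounded, so the unique solution from Lemma \ref{local} is global.
Lemma \ref{gbd} and the embedding $W^{1,4}(\Omega)\hookrightarrow L^\infty(\Omega)$ bound $v$,
and $0<w\le\|w_0\|_\infty$.
\end{proof}

\appendix
\section{Local theory. Proof of Lemma \ref{local}}
We follow the usual contraction and Schauder argument. Constants here may depend on the
solution and on the time interval.

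Let $A$ be the Neumann realization of $-\Delta+1$ in $L^4(\Omega)$. The semigroup
$S(t)=e^{-tA}$ preserves nonnegativity and is strongly continuous on $C^0(\bO)$ and on
$D(A^{1/2})=W^{1,4}(\Omega)$. The corresponding identity holds in $L^{4/3}(\Omega)$ as well
\cite{See}. By duality, $A^{-1/2}\nabla\cdot$ is therefore bounded on $L^4$, if $\nabla\cdot F$
is read as the functional $\psi\mapsto-\io F\cdot\nabla\psi$. For $0<\beta<1$ we also have
$\|A^\beta S(t)\|\le Ct^{-\beta}$, $\|(S(t)-I)A^{-\beta}\|\le Ct^\beta$, and
$D(A^\beta)\hookrightarrow C^\theta(\bO)$ whenever $0\le\theta<2\beta-\frac12$
\cite[Theorems 1.4.3 and 1.6.1]{Hen}. Take $Y:=D(A^{3/8})$ and
$\theta:=\min\{\alpha,\frac18\}$. Then $Y\hookrightarrow C^\theta(\bO)$ and
\begin{equation}\label{Y}
\begin{gathered}
 \|S(t)f\|_Y\le Ct^{-\frac38}\|f\|_4,\qquad
 \|S(t)\nabla\cdot F\|_Y\le Ct^{-\frac78}\|F\|_4,\\
 \|S(t)f-f\|_\infty\le Ct^{\frac1{16}}\|f\|_Y .
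\end{gathered}
\end{equation}
We use Schauder's theorem in the following form \cite[Theorem IV.5.3]{LSU}. If $b$, $c$ and $H$
belong to $C^{\theta,\theta/2}(\bO\times[\tau,T])$, then the problem
\begin{equation}\label{lin}
 z_t=\Delta z-z+b\cdot\nabla z+cz+H,\qquad\partial_\nu z=0,\qquad z(\tau)=0
\end{equation}
has a solution in $C^{2+\theta,1+\theta/2}(\bO\times[\tau,T])$.

\medskip\noindent
\emph{Step 1: Mild solutions.} With $\phi:=\chi v+\xi w$ and $G:=u+\mu u(1-u-w)$, consider
\begin{equation}\label{mild}
\begin{gathered}
 u(t)=S(t)u_0+\int_0^tS(t-s)\big\{G-\nabla\cdot(u\nabla\phi)\big\}(s)\,ds,\\
 v(t)=S(t)v_0+\int_0^tS(t-s)u(s)\,ds,\qquad w(t)=w_0-\int_0^t(vw)(s)\,ds
\end{gathered}
\end{equation}
in $X:=C^0(\bO)\times W^{1,4}(\Omega)\times W^{1,4}(\Omega)$. Since $W^{1,4}(\Omega)$ is an
algebra, the terms $G,u\nabla\phi\in L^4$ and $vw\in W^{1,4}$ are Lipschitz functions of
$(u,v,w)$ on bounded subsets of $X$. The singularities in \eqref{S} and \eqref{Y} are
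integrable. Hence the right-hand sides of \eqref{mild} define a contraction on a ball of
$C^0([0,T];X)$, for some $T>0$ depending only on a bound for the data in $X$.

This gives a unique maximal solution in $C^0([0,\tm);X)$, which is unbounded in $X$ if
$\tm<\infty$. Moreover, $w=w_0e^{-V}$ with $V(t):=\int_0^tv$. On a finite time interval, a bound
for $\|u\|_\infty$ bounds $v$ in $W^{1,4}(\Omega)$ by \eqref{S}, and thus also $w$. So $u$ is
unbounded if $\tm<\infty$.

\medskip\noindent
\emph{Step 2: Regularity.} Fix $T<\tm$. We apply \eqref{Y} to the first equation in
\eqref{mild}, and then to the same equation restarted at time $t$. This yields
\[
 \|u(t)\|_Y\le Ct^{-\frac38},\qquad
 \|u(t+\delta)-u(t)\|_\infty\le Ct^{-\frac38}\delta^{\frac1{16}}
 \qquad(0<t<t+\delta\le T).
\]
Thus $u$ is locally of class $C^{\theta,\theta/2}$ in $\bO\times(0,T]$, and
$U(t):=\int_0^tu$ belongs to $C^{\theta,\theta/2}(\bO\times[0,T])$. By Fubini's theorem,
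$V(t)=\int_0^tS(t-s)(v_0+U(s))\,ds$. So $V$ is the solution of \eqref{lin} with $\tau=0$,
$b=0$, $c=0$ and $H=v_0+U$. Consequently $V$ and $w$ lie in
$C^{2+\theta,1+\theta/2}(\bO\times[0,T])$, we have $\partial_\nu w=0$, and
$v=V_t\in C^{\theta,\theta/2}(\bO\times[0,T])$.

Next let $\tau\in(0,T)$, and let $\zeta=\zeta(t)$ be smooth and vanish on $[0,\tau]$. In the
same way, $\zeta v$ is the solution of \eqref{lin} with $b=0$, $c=0$ and $H=\zeta u+\zeta'v$.
Hence $v$ and $\phi$ are locally of class $C^{2+\theta,1+\theta/2}$ in $\bO\times(0,T]$, with
$\partial_\nu v=\partial_\nu\phi=0$.

Finally, let $z$ solve \eqref{lin} with $b=-\nabla\phi$, $c=-\Delta\phi$ and
$H=\zeta G+\zeta'u$. Then $d:=z-\zeta u$ satisfies
$d(t)=-\int_\tau^tS(t-s)\nabla\cdot(d\nabla\phi)(s)\,ds$, so that
\[
 \|d(t)\|_\infty\le C\int_\tau^t(t-s)^{-\frac78}\|d(s)\|_\infty\,ds .
\]
Therefore $d\equiv0$, and $(u,v,w)$ is a classical solution.

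\medskip\noindent
\emph{Step 3: Signs.} Let $u_-:=\max\{-u,0\}$. On $[0,T]$ the quantities $\|\nabla\phi\|_4$ and
$\|1-u-w\|_\infty$ are bounded. Testing with $-u_-$ and using \eqref{GN}, we get
\begin{align*}
 \frac12\frac d{dt}\|u_-\|_2^2+\|\nabla u_-\|_2^2
 &=\io u_-\nabla u_-\cdot\nabla\phi+\mu\io u_-^2(1-u-w)\\
 &\le C\|u_-\|_2^{1/2}\|u_-\|_{W^{1,2}}^{3/2}
 \le\|\nabla u_-\|_2^2+C'\|u_-\|_2^2 .
\end{align*}
As $u_-(0)=0$, this shows $u\ge0$. Then $v\ge0$ by \eqref{mild}, and $0<w=w_0e^{-V}\le w_0$.

\medskip\noindent
\emph{Step 4: Uniqueness.} By \eqref{bc}, every classical solution satisfies the equations
\eqref{mild} started at any time $\tau>0$. Letting $\tau\to0$ in the last two, with respect to
the norm of $C^0(\bO)$, gives the last two equations in \eqref{mild}. By \eqref{S}, $v$ and
$w=w_0e^{-V}$ are then continuous with values in $W^{1,4}(\Omega)$ up to $t=0$. Now \eqref{Y}
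allows us to let $\tau\to0$ in the first equation as well. The solution therefore coincides
with that of Step 1.\qed

\end{document}
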